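# Shortest Integration Times for Shannon Entropy Estimates of Chaotic Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long a single orbit must be integrated before its diffusion coefficient $D$ can be measured, without ensembles or surfaces of section. The orbital elements are modelled as a slow normal diffusion, plus analytic quasi-periodic terms with drifting frequencies, plus a chaotic fluctuation with no secular growth.

Under the near-uniform filling assumed in its derivation, the time-averaged entropy coefficient of Beaugé and Cincotta has a floor proportional to the inverse of the integration time $T$. We apply the entropy to filtered increments instead, and prove that the result converges to the true coefficient with no empirical factor.

When the fluctuation is of order unity, the new estimate works as soon as $T\sqrt D\to\infty$, that is, just beyond the square root of the escape time. When the fluctuation is weak, it works beyond an explicit constant times $\ln^2(1/D)$. Both times are optimal within the model, the second including its constant.

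## 1 Introduction

A chaotic orbit may survive far longer than any affordable integration. Its lifetime must then be inferred from a diffusion coefficient measured on a short arc, where the diffusion is much smaller than the oscillations of the elements.

Giordano & Cincotta (2018) proposed measuring this coefficient through the Shannon entropy. Beaugé & Cincotta (2019, hereafter BC19) applied the idea to the planar restricted three-body problem. They found numerically that one orbit, with no surface of section, gives escape times of the right order. The technique was later refined and applied to exoplanets, trans-Neptunian objects and the Arnold model (Cincotta et al. 2021; Kővári et al. 2022, 2023; Cincotta & Giordano 2023). These works rely on a heuristic relation between variance and occupied cells, and the escape time carries an empirical factor. To our knowledge, neither convergence to the true coefficient nor the shortest usable integration time has been established.

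In this work we settle both questions within a model of normal diffusion. Theorem 1 gives an entropy estimate that converges, and Theorem 2 shows that no method based on the same data can use a shorter arc. For chaotic orbits the model is a hypothesis, as normal diffusion is in BC19. We do not derive it from Newton's equations, and we report no simulations.

Several of our tools have known origins.

- Windows vanishing to high order come from frequency analysis (Laskar 1999; see Tong & Li 2026 for exponential rates on regular orbits).
- Orthogonal tapers are due to Thomson (1982). Filters tuned to the lines of a torus were used by Ruth & Bindel (2024).
- Estimating a Brownian variance under independent noise, where a square-root law also appears, was studied by Gloter & Jacod (2001) and Reiss (2011).
- The density condition is of Beurling–Landau type (Landau 1967). Perturbed sine products and Gaussian multipliers are standard in sampling theory.

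## 2 Motion near a Mean-Motion Resonance

Let $X(t)=(a/a_1,e)$ be the osculating elements of the particle, recorded for $0\le t\le T$. We write

$$X(t)=I(t)+Q(I(t),\theta(t))+\nu\,\xi(t),\qquad Q(I,\theta)=\sum_{k\in\mathbb Z^3\setminus\{0\}}Q_k(I)\,\mathrm e^{\mathrm ik\cdot\theta}.\tag1$$

Here $I$ are the mean elements, with $I(0)=I_0$, and $\theta$ are the synodic, resonant and secular phases, with $\theta(0)=0$. The real function $Q$ may vanish or involve fewer angles. The term $\nu\xi$ is the chaotic fluctuation. Only $X$ is observed.

Put $L=\ln T$. "With high probability" (w.h.p.) means with probability tending to one as $T\to\infty$. We write $\|f\|_2$ for the mean-square norm $(\int_0^T|f|^2)^{1/2}$, and assume the following.

**(H1)** For some norm $\|\cdot\|$ on $\mathbb R^3$, $|Q_k|+|\nabla Q_k|\le A\mathrm e^{-\|k\|}$. The frequency map $\Omega(I)$ is $C^1$ with bounded derivative. For every $\kappa>0$, the vector $\omega=\Omega(I_0)$ satisfies

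$$|k\cdot\omega|\ge C_\kappa|k|^{-2-\kappa}\qquad(k\neq0),\tag2$$

with $C_\kappa>0$. This holds for almost every $\omega$.

**(H2)** The functions $I,\theta$ are absolutely continuous. There are a standard planar Brownian motion $W$, a matrix $\sigma$ and an exponent $0<\beta<1/2$ such that, w.h.p., throughout $[0,T]$,

$$|I-I_0-\varepsilon\sigma W|+|\dot I|+|\dot\theta-\Omega(I)|\le\varepsilon T^\beta .\tag3$$

**(H3)** $\mathbb E|\xi(t)|^2\le1$, and $\mathbb E|\int_0^Tf\xi\,dt|^2\le\|f\|_2^2$ for every deterministic real $f$.

The fluctuation need not be independent of $W$. Approximations like (3) are known for hyperbolic maps with random initial conditions (Gouëzel 2010; Korepanov 2018). For the three-body problem, Guardia et al. (2026) obtain a diffusion limit at the 3/1 resonance under numerically checked assumptions. These results motivate the model but are not used below.

The diffusion tensor is $D=\varepsilon^2\sigma\sigma^{\mathsf T}$. Fix a unit vector $u$ with $\sigma^{\mathsf T}u\ne0$, and set

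$$x=u\cdot X,\qquad D_u=u^{\mathsf T}Du,\qquad s=\sqrt{D_u}.$$

Three such directions determine $D$. The parameters $0\le\varepsilon\le T^{-2/3}$ and $\nu\ge0$, the function $Q$ and the processes may depend on $T$. All other data are fixed, and constants $C$ depend only on them.

W.h.p. $|W|\le L\sqrt T$ on $[0,T]$, and then

$$|I-I_0|\le C\varepsilon L\sqrt T,\qquad |Q_k(I)\mathrm e^{\mathrm ik\cdot\theta}-Q_k(I_0)\mathrm e^{\mathrm ik\cdot\omega t}|\le C\varepsilon LT^{3/2}|k|\mathrm e^{-\|k\|}.\tag4$$

Finally, define

$$c=\frac{\operatorname{area}\{v\perp\omega:\|v\|\le1\}}{|\omega|},\qquad K_T=\sqrt{\frac{T}{2\pi c}} .\tag5$$

## 3 Individual Orbits

### 3.1 Shannon Entropy of the Osculating Elements

BC19 sample $X$ with step $h$ and count the points in a grid. If $S$ is the entropy of the counts and $r_0$ the number of occupied cells, their coefficient is $\Lambda r_0\,dS/dt$, where $\Lambda$ is a scale factor. Let $D_S$ be its average over $[0,T]$ with $\Lambda$ held fixed.

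**Proposition 1.**

(a) *For any orbit, $D_S\ge\Lambda\,[\,r_0(1+S-\ln r_0)-1\,]/T$, where $S$ and $r_0$ are the final values.*

(b) *Take square cells of side $\ell$ with a uniformly random offset. If $\varepsilon LT^{5/2}/(h\ell)\to0$, then w.h.p. all counts coincide with those of the non-diffusing orbit $I_0+Q(I_0,\omega t)+\nu\xi(t)$.*

*Proof.* (a) Let $S_j$ be the entropy just before the $j$-th occupied cell is first entered. Then $S_1=0$ and $S_j\le\ln(j-1)$ for $j\geq2$. Summation by parts gives

$$TD_S/\Lambda=\sum_{j=1}^{r_0}(S-S_j)\ge r_0S-\ln(r_0-1)!\ge r_0S-r_0\ln r_0+r_0-1 .$$

(b) By (4), the two orbits differ by at most $C\varepsilon LT^{3/2}$. Each of the $T/h$ points therefore changes cell with probability at most $C\varepsilon LT^{3/2}/\ell$. ∎

The derivation in BC19 assumes $S\simeq\ln r_0$. Whenever $S\ge\ln r_0-\frac12$, part (a) gives $D_S\ge\Lambda(r_0/2-1)/T$. The product $\Lambda r_0$ is set by the bounded oscillations and does not vanish with $D$. It may be small enough to allow good empirical agreement, but as $D\to0$ the required $T$ grows like $1/D$. By (b), no other use of the counts on a fixed grid can work with $T$ a power of $\ln(1/D)$.

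### 3.2 Shannon Entropy of Filtered Increments

Given integers $m$ and $M$, put $B=2\pi m/T$. Let $V$ be the space of real trigonometric polynomials of period $T$ and degree at most $m$ that satisfy $w^{(l)}(0)=0$ for $0\le l\le M$. Its dimension is at least $2m-M$. Choose orthonormal $w_1,\dots,w_M\in V$ and form

$$y_j=\int_0^Tw_j\,dx=-\int_0^Tw_j'(t)\,x(t)\,dt .\tag6$$

Place these numbers in a periodic partition with $r$ cells of width $\ell$: the label of $y_j$ is the integer nearest to $y_j/\ell$, modulo $r$. Let $S(\ell)$ be the Shannon entropy of the label frequencies. Let $\hat\ell$ be the largest integer power of two with $S(\hat\ell)\ge\frac12\ln r$. Our estimate is

$$\boxed{\ \hat D_u=\hat s^2=\frac{\hat\ell^{\,2}}{2\pi\mathrm e}\exp\big(2S(\hat\ell)\big)\ }\tag7$$

with $\hat s=0$ if no such width exists. We use two choices of weights, each with its own floor $F$.

**Plain filter.** Take any integer $r\le L$ with $r\to\infty$, and $m=M=r^3$. No frequencies are needed. Set

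$$F=\nu r^6/T+T^{-r}.$$

**Notched filter.** Fix $0<\eta<1$ and take $K=(1-\eta)K_T$, $r=\lceil L\rceil$, $M=\lceil Kr^3\rceil$ and $m=rM$. With $\hat\omega$ given by Lemma 3 below, require also

$$\int_0^Tw_j\,\mathrm e^{\mathrm ik\cdot\hat\omega t}dt=0\quad\text{for }k\in\mathcal N=\{0<\|k\|\le K:\ |k\cdot\hat\omega|\le B(1+2/r)\}.\tag8$$

The weights are chosen by a fixed rule from $\hat\omega$. Set

$$F=\nu L^8T^{-1/2}+T^2\mathrm e^{-K}.$$

This filter uses the norm in (H1) and one more assumption.

**(H4)** We have $\beta<1/4$. The amplitudes $|u\cdot Q_k(I_0)|$ at the three coordinate vectors $k=\mathbf e_n$ are bounded below. A preliminary vector $\omega^0$ is available with $|\omega^0_n-\omega_n|\le T^{-2}$.

For comparison, ordinary frequency analysis has error $O(T^{-4})$ on a KAM orbit (Laskar 1999).

**Theorem 1.** *Assume (H1)–(H3), and also (H4) for the notched filter. For large $T$ the weights exist. With either filter, w.h.p. $\hat s\le2s+F$. If $s\ge F$, then w.h.p.*

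$$|\hat D_u/D_u-1|\le Cr^{-1/2}.$$

### 3.3 The Spectral Lines

**Lemma 1.** *Let $R$ be a fixed positive multiple of $K_T$. Uniformly over intervals $J\subset[-T^{1/4},T^{1/4}]$ with $|J|\ge T^{-19/20}$,*

$$\#\{k:\|k\|\le R,\ k\cdot\omega\in J\}=(1+o(1))\,cR^2|J| .$$

*These lines are at least $T^{-1-o(1)}$ apart.*

*Proof.* The separation follows from (2). By subdividing, we may assume $|J|\asymp T^{-19/20}$. Map $k$ to $(k_\perp/R,\ k\cdot\omega/|J|)$, where $k_\perp$ is the component orthogonal to $\omega$. The image of $\mathbb Z^3$ has covolume $|\omega|/(R^2|J|)\asymp T^{-1/20}$.

If a nonzero image vector has length $\mu\le1$, then $|k|\le C\mu R$ and $|k\cdot\omega|\le\mu|J|$. By (2), $\mu^3\ge T^{-1/20-o(1)}$. Minkowski's second theorem bounds the product of the three successive minima by a constant times the covolume. The largest minimum is therefore at most $T^{-1/60+o(1)}$, so the lattice has a fundamental cell of diameter $o(1)$.

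Since $\|k\|/R=\|k_\perp\|/R+O(T^{-1/4})$, the region to be counted becomes, up to $o(1)$, a cylinder of unit height over the section in (5). Dividing its volume by the covolume gives the count. ∎

From now on $\Delta=\lceil T^{1/20}\rceil$, and a *block* is an interval $[j\Delta,(j+1)\Delta)$ with $j\in\mathbb Z$.

**Lemma 2.** *Let $z_j$ be real, with $|z_j-j|\le\Delta$ for all $j\in\mathbb Z$ and $z_j=j$ for $|j|>T$. The entire function*

$$G(z)=\sin(\pi z)\prod_j\frac{z-z_j}{z-j}$$

*satisfies, uniformly in $z\in\mathbb C$,*

$$|G(z)|=T^{O(\Delta)}\,\mathrm e^{\pi|\operatorname{Im}z|}\prod_j\min(1,|z-z_j|).\tag9$$

*At most $2\Delta+3$ factors in this product differ from one.*

*Proof.* We have $|\sin\pi z|\asymp\mathrm e^{\pi|\operatorname{Im}z|}\prod_j\min(1,|z-j|)$. It remains to bound the product over $|j|\le T$ of $\max(1,|z-z_j|)/\max(1,|z-j|)$. The $O(\Delta)$ factors with $|z-j|\le2\Delta$ lie between $1/(2\Delta)$ and $3\Delta$. Each other factor has logarithm at most $2\Delta/|z-j|$ in absolute value, and these bounds sum to $O(\Delta L)$. ∎

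**Lemma 3.** *Under (H1)–(H4), $\lceil K\rceil$ sweeps of the iteration below give $\hat\omega\in\mathrm e^{-K}\mathbb Z^3$ such that $|\hat\omega_n-\omega_n|\le3T^{-2}$ and, w.h.p.,*

$$|\hat\omega-\omega|\le\exp(T^{1/7})\,(\varepsilon+\nu+\mathrm e^{-K}).\tag{10}$$

*Proof.* Start from $\omega^0$. Let $\hat\omega$ be the current value, lying in the box $|\hat\omega_n-\omega_n^0|\le T^{-2}$, which contains $\omega$. Fix $n$ and put

$$z(\lambda)=(\lambda-\hat\omega_n)(1-\eta)T/2\pi,\qquad Z=8K/\eta .$$

Consider the points $z(k\cdot\hat\omega)\in[-Z,Z]$ with $\|k\|\le K$. They differ from $z(k\cdot\omega)$ by $O(T^{-1/2})$. By Lemma 1 they are $T^{-o(1)}$ apart, and a block contains at most $(1-\eta+o(1))\Delta<\Delta$ of them.

Assign them, in increasing order, to the first integers $j$ of their blocks, and call them $z_j$. Put $z_j=j$ for the other integers. Then $z_0=0$, which corresponds to $k=\mathbf e_n$. With $p=\lceil K\rceil$ and $z=z(\lambda)$, define

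$$\phi(\lambda)=\mathrm e^{\mathrm i\lambda(T-1)/2}\,\frac{G(z)}z\left(\frac{\sin(\eta z/p)}{\eta z/p}\right)^p .$$

Apart from its phase factor, $\phi$ has exponential type at most $(1+\eta/\pi)(1-\eta)T/2<(T-1)/2$. It is square integrable on the real line. By the Paley–Wiener theorem, $\phi(\lambda)=\int_0^{T-1}v(t)\mathrm e^{\mathrm i\lambda t}dt$ for some $v$.

Put $\mathcal E=\exp(T^{1/10})$. By (9), $\|v\|_2$, $|\phi|$ and $|\phi'|$ are at most $\mathcal E$ on the real line, and $|\phi(\omega_n)|\ge1/\mathcal E$. The last factor of $\phi$ gives $|\phi|\le\mathcal E\mathrm e^{-K}$ where $|z|\ge Z/2$.

Compute $Y_l=\int_0^{T-1}v(t)x(t+l)\,dt$ for $l=0,1$. Write $x=\sum_kq_k\mathrm e^{\mathrm ik\cdot\omega t}+\zeta$, with $q_0=u\cdot I_0$ and $q_k=u\cdot Q_k(I_0)$ otherwise. By (4) and (H3), w.h.p. $\|\zeta\|_2\le T^3(\varepsilon+\nu)$.

The harmonics with $\|k\|>K$ or $|z(k\cdot\hat\omega)|>Z$ contribute at most $CT\mathcal E\mathrm e^{-K}$ to $Y_l$. For each remaining $k\ne\mathbf e_n$ we have $\phi(k\cdot\hat\omega)=0$, so $|\phi(k\cdot\omega)|\le\mathcal E|k||\hat\omega-\omega|$. For these $k$, $|(k-\mathbf e_n)\cdot\omega|\le CT^{-1/2}$, and (2) forces $|k|\ge T^{1/4-o(1)}$. Hence

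$$Y_l=q_{\mathbf e_n}\phi(\omega_n)\mathrm e^{\mathrm il\omega_n}(1+\delta_l),\qquad|\delta_l|\le\mathrm e^{T^{1/8}}\big[\mathrm e^{-T^{1/5}}|\hat\omega-\omega|+\varepsilon+\nu+\mathrm e^{-K}\big].$$

Replace each $\hat\omega_n$ by $\hat\omega_n+\arg(\mathrm e^{-\mathrm i\hat\omega_n}Y_1\overline{Y_0})$ and project back onto the box. The new error in $\hat\omega_n$ is at most $C\max_l|\delta_l|$. If this maximum exceeds $1/2$, the claim follows from the size of the box.

Each sweep thus divides the error by at least $\mathrm e$ and adds at most $C\mathrm e^{T^{1/8}}(\varepsilon+\nu+\mathrm e^{-K})$. Iterating and then rounding gives (10). ∎

### 3.4 Diffusion Rates from the Entropy

We first show that (7) is stable under small perturbations of a Gaussian sample.

**Lemma 4.** *Let $g_1,\dots,g_M$ be independent standard normal variables, let $s\ge0$, and let $r$ be large. Outside an event of probability $3\cdot2^r\mathrm e^{-2M/r^2}+\mathrm e^{-M/8r^2}$, the following holds for all $y_1,\dots,y_M$, with $\rho^2=M^{-1}\sum(y_j-sg_j)^2$:*

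(i) $\hat s\le(1+Cr^{-1/2})(s+\rho)$;

(ii) *if $\rho\le s/r^2$, then $\hat s\ge(1-Cr^{-1/2})s$.*

*Proof.* (i) Let $\bar y^2=M^{-1}\sum y_j^2$. Pick $j$ at random, and add an independent uniform variable on $[-\frac12,\frac12]$ to the integer nearest to $y_j/\ell$. The result has differential entropy at least $S(\ell)$ and root mean square at most $\bar y/\ell+1$. The Gaussian maximizes entropy for a given second moment, so $\hat s\le\bar y+\hat\ell$.

By definition, $\hat\ell\le\hat s\sqrt{2\pi\mathrm e/r}$. The chi-square tail bound gives $\bar y\le s(1+1/r)+\rho$, except with probability $\mathrm e^{-M/8r^2}$. This proves (i).

(ii) Assume $s>0$. Let $\ell$ be one of the at most three powers of two in $[s/\sqrt r,\,5s/\sqrt r]$. Let $P$ be the law of the label of $sg_1$.

The integer $N$ nearest to $sg_1/\ell$ has entropy at least the differential entropy $\ln(\sqrt{2\pi\mathrm e}\,s/\ell)$. It is determined by its label and by the integer $N'$ nearest to $N/r$. Since $\mathbb P(|N'|\ge n)\le2\mathrm e^{-rn^2/32}$ for $n\geq1$, the entropy of $N'$ is $O(1/r)$. So the entropy of $P$ is at least $\ln(\sqrt{2\pi\mathrm e}\,s/\ell)-C/r$.

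Call the *core* of a cell the set of its points farther than $\ell/r$ from its edges. The Gaussian density is unimodal, so $sg_1$ misses all cores with probability $O(1/r)$.

Apply Hoeffding's inequality to each of the $2^r$ sets $U$ of labels. Outside the stated event, the fraction of the $sg_j$ lying in cores with labels in $U$ is at least $P(U)-C/r$. By Markov's inequality, at most a fraction $1/r$ of the indices have $|y_j-sg_j|\ge\ell/r$. The label frequencies of the $y_j$ are therefore within $C/r$ of $P$ in total variation.

Two laws on $r$ symbols at $\ell^1$ distance $d\le1/2$ have entropies differing by at most $d\ln(r/d)$ (Cover & Thomas 2006, Theorem 17.3.3). Thus

$$S(\ell)\ge\ln(\sqrt{2\pi\mathrm e}\,s/\ell)-C(\ln r)/r.\tag{11}$$

The smallest of these widths is below $2s/\sqrt r$, and for it (11) exceeds $\frac12\ln r$. Hence $\hat\ell\ge s/\sqrt r$. If $\hat\ell\le5s/\sqrt r$, then (11) proves (ii). Otherwise $\hat s\ge5s/\sqrt{2\pi\mathrm e}>s$. ∎

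*Proof of Theorem 1.* For the plain filter, $\dim V\ge M$. For the notched filter, the symmetric set $\mathcal N$ imposes $\#\mathcal N$ real conditions. Since $|k||\hat\omega-\omega|=o(B/r)$ for $\|k\|\le K$, Lemma 1 gives

$$\#\mathcal N\le(1+o(1))\,2cK^2B=(1+o(1))(1-\eta)^2\,2m .$$

As $M=o(m)$, more than $M$ dimensions remain. So the weights exist.

For real $f$, put $[f]^2=M^{-1}\sum_j(\int w_j'f)^2$. Let $\Pi$ be the orthogonal projection onto trigonometric polynomials of degree at most $m$. Every $w\in V$ satisfies $\|w^{(l)}\|_2\le B^l\|w\|_2$. Taking the supremum over unit vectors $w$ in the span of the weights,

$$[f]=M^{-1/2}\sup_w\Big|\int w'f\Big|\le BM^{-1/2}\|\Pi f\|_2\le\Gamma\sup|f|,\qquad\Gamma=B\sqrt{T/M}.\tag{12}$$

Here $\Gamma=T^{-1/2+o(1)}$ for the plain filter and $\Gamma=T^{-1/4+o(1)}$ for the notched one. In both cases $\Gamma T^\beta$ is bounded by a negative power of $T$. We now treat the parts of (1) in turn.

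*Mean elements.* The constant $I_0$ contributes nothing to (6). The Brownian term contributes $\varepsilon\int w_j\,d(u\cdot\sigma W)=sg_j$. For fixed weights, the $g_j$ are independent standard normal variables. By (3) and (12), the rest contributes at most $\varepsilon\Gamma T^\beta$ to $\rho$.

*Fluctuation.* By (H3), $\mathbb E\|\Pi(u\cdot\xi)\|_2^2\le2m+1$. So w.h.p. $[\nu u\cdot\xi]\le C\nu B\sqrt{rm/M}$, whatever the weights. This is $O(\nu r^{7/2}/T)$ for the plain filter and $O(\nu L^5T^{-1/2})$ for the notched one.

*Harmonics with $\|k\|\le L^2$.* By (2) and (4), $|k\cdot\Omega(I(t))|\ge L^{-5}$ on $[0,T]$. Put

$$b_l(t)=u\cdot Q_k(I)\,\big(\mathrm ik\cdot\Omega(I)\big)^{-l}\,\mathrm e^{\mathrm ik\cdot\theta}.$$

Differentiating and using (3),

$$|\dot b_{l+1}-b_l|\le C(l+1)L^{5l+12}\,\varepsilon T^\beta\mathrm e^{-\|k\|}.$$

For $0\le l<M$, the function $w^{(l+1)}$ vanishes at both ends, so

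$$\int w^{(l+1)}b_l=-\int w^{(l+2)}b_{l+1}-\int w^{(l+1)}(\dot b_{l+1}-b_l).$$

Iterating, and using $BL^5\to0$,

$$\Big|\int w'b_0\Big|\le CB\sqrt T\,\mathrm e^{-\|k\|}\big[(BL^5)^M+\varepsilon T^\beta L^{12}\big].$$

These harmonics together contribute at most $C\Gamma[(BL^5)^M+\varepsilon T^\beta L^{12}]$. The first term in the bracket is at most $T^{-r^3/2}$ for the plain filter and at most $\mathrm e^{-K}$ for the notched one.

*Harmonics with $\|k\|>L^2$.* For the plain filter, these contribute at most $C\Gamma L^4\mathrm e^{-L^2}=o(T^{-r}/r^2)$.

For the notched filter, replace them by $q_k\mathrm e^{\mathrm ik\cdot\omega t}$. By (4) this costs at most $\Gamma\varepsilon$. Three cases remain.

- The terms with $\|k\|>K$ contribute $O(T\mathrm e^{-K})$.
- If $\|k\|\le K$ and $k\notin\mathcal N$, then $|k\cdot\omega|\ge B(1+1/r)$. Integrating by parts $M$ times gives $|\int w'\mathrm e^{\mathrm ik\cdot\omega t}|\le B\sqrt T(1+1/r)^{-M}\le B\sqrt T\mathrm e^{-K}$. These terms contribute $O(\mathrm e^{-K})$.
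- If $k\in\mathcal N$, then (8) gives $|\int w'\mathrm e^{\mathrm ik\cdot\omega t}|\le BT^{3/2}|k||\hat\omega-\omega|$. Here $|k\cdot\omega|\le2B=T^{-1/2+o(1)}$, so $|k|\ge T^{1/4-o(1)}$ by (2). These terms contribute at most $\mathrm e^{-T^{1/5}}|\hat\omega-\omega|$, which is at most $(\varepsilon+\nu+\mathrm e^{-K})/T$ by (10).

Adding all the bounds gives, w.h.p., $\rho\le(s+F)/(2r^2)$.

For the plain filter $M/r^2=r$, so the exceptional probability in Lemma 4 tends to zero. For the notched filter the weights depend on the data. However, $\hat\omega$ lies in a deterministic set of at most $\mathrm e^{3K}$ points, and $M/r^2\ge Kr$. By a union bound, Lemma 4 holds w.h.p. for all these points at once. Its two parts give the theorem. ∎

## 4 Limits on Any Method

We now show that the floors reflect a real lack of information. Take $\Omega$ smooth with bounded derivatives. Take $Q$ fixed, satisfying (H1) with $A/2$, and with all derivatives of $Q_k$ of order $\mathrm e^{-\|k\|}$. Let

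$$I(t)=I_0+\varepsilon\sigma\int_0^1\chi(t')W(t-t')\,dt',\qquad\dot\theta=\Omega(I).\tag{13}$$

Here $\chi$ is a smooth probability density supported in $(0,1)$, and $W=0$ at negative times. Let the components of $\xi$ be stationary Ornstein–Uhlenbeck processes with covariance $\frac14\mathrm e^{-|t|}$, independent of each other and of $W$. Then (H1)–(H3) hold for every $\beta>0$.

A *test* is any rule that inspects $X$ on $[0,T]$ and decides whether the orbit diffuses. It may know $\omega$, $\nu$ and $\varepsilon$ exactly. Let $P_{\rm det}$ be its probability of reporting diffusion for (13). Let $P_{\rm false}$ be the supremum of that probability over the orbits (1) that satisfy (H1)–(H3) with $\varepsilon=0$ and the same $\omega$ and $\nu$.

**Theorem 2.** *Every test satisfies the following.*

(a) *If $\Omega$ is constant and $\nu>0$, then $P_{\rm det}\le P_{\rm false}+\operatorname{erf}(C\varepsilon T/\nu)$.*

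(b) *For any $\Omega$ as above and fixed $0<\eta<1$, if $\nu\ge\varepsilon>0$ and $\varepsilon\le\mathrm e^{-(1+2\eta)K_T}$, then $P_{\rm det}\le P_{\rm false}+o(1)$.*

Part (b) rests on the fact that the lines of a regular orbit can imitate any moderate frequency.

**Lemma 5.** *For large $T$ and each $|\lambda|\le T^{1/5}$, there is a sum*

$$\sum_{0<\|k\|\le(1+\eta)K_T}p_k\,\mathrm e^{\mathrm ik\cdot\omega t},\qquad\sum|p_k|\le\exp(T^{1/10}),$$

*that approximates $\mathrm e^{\mathrm i\lambda t}$ in $C^1[0,T]$ to within $\exp(-T^{1/5})$.*

*Proof.* Put $T'=(1+\eta)T$ and consider the points $(k\cdot\omega-\lambda)T'/2\pi$ with $0<\|k\|\le(1+\eta)K_T$. By Lemma 1 they are $T^{-o(1)}$ apart, and each block meeting $[-\sqrt T,\sqrt T]$ contains $(1+\eta+o(1))\Delta$ of them.

Discard any point within $1/T$ of zero. In each such block, assign $\Delta$ of the remaining points to its integers, as the $z_j$. Put $z_j=j$ elsewhere, and form $G$.

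Let $t'=2\pi(t-T/2)/T'$. For $t\in[0,T]$ we have $|t'|\le\pi-\gamma$, where $\gamma=\pi\eta/(1+\eta)$. With $N=T^{1/4}$, consider

$$\frac1{2\pi\mathrm i}\oint\frac{G(0)}{z\,G(z)}\exp\Big(\mathrm izt'-\frac{\gamma z^2}{2N}\Big)dz .$$

The contour is a rectangle with horizontal sides at $\operatorname{Im}z=\pm N$. Its vertical sides have $N\le|\operatorname{Re}z|\le N+1$ and stay at least $1/T$ from all zeros of $G$. By (9), the integrand on the contour is bounded by

$$T^{O(\Delta)}\exp\Big(-\frac\gamma2|\operatorname{Im}z|-\frac{\gamma(\operatorname{Re}z)^2}{2N}\Big)\le T^{O(\Delta)}\mathrm e^{-\gamma N/2}.$$

The residue at zero is one. The residue at an enclosed $z_j$ is $\mathrm e^{\mathrm iz_jt'}$ times a coefficient independent of $t$. This coefficient is at most $T^{O(\Delta)}$, because $|z_j|\ge1/T$ and (9) gives $|G'(z_j)|\ge T^{-O(\Delta)}$.

Multiply the residue identity by $\mathrm e^{\mathrm i\lambda t}$. Each $\mathrm e^{\mathrm i\lambda t}\mathrm e^{\mathrm iz_jt'}$ is a unimodular constant times some $\mathrm e^{\mathrm ik\cdot\omega t}$. Differentiation in $t$ costs only a power of $T$. Since $\Delta L=o(T^{1/10})$, the lemma follows. ∎

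*Proof of Theorem 2.* By the Cameron–Martin formula, for deterministic $\psi$ the laws of $\nu\xi$ and $\nu\xi+\psi$ on $[0,T]$ are at total variation distance

$$\operatorname{erf}\big(\mathcal H(\psi)/\sqrt8\big),\qquad\mathcal H(\psi)^2=\nu^{-2}\big(4|\psi(0)|^2+2\|\dot\psi+\psi\|_2^2\big).\tag{14}$$

Condition on $W$, and put $\psi=I-I_0+Q(I,\theta)-Q(I_0,\omega t)$.

(a) Here $\theta=\omega t$, so $|\psi|+|\dot\psi|\le C(|I-I_0|+|\dot I|)$. Hence $\mathbb E\mathcal H(\psi)^2\le C\varepsilon^2T^2/\nu^2$. Average (14) over $W$ and use the concavity of erf on $[0,\infty)$.

(b) W.h.p., $I-I_0$, $\theta-\omega t$ and their first 32 derivatives are $O(\varepsilon T^2)$ on $[0,T+1]$. Since $\varepsilon T^2\le1$, the function $\psi/\varepsilon$ and its first 32 derivatives are $O(T^2)$. It vanishes for $t\le0$.

Cut it off smoothly on $[T,T+1]$ and expand it in a Fourier series of period $2T$. The coefficient at frequency $\lambda$ is $O(T^2(1+|\lambda|)^{-32})$. The frequencies above $T^{1/5}$ therefore contribute $O(T^{-3})$ in $C^1$.

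Apply Lemma 5 to the other frequencies and take real parts. We obtain a real sum $P(t)=\sum p_k\mathrm e^{\mathrm ik\cdot\omega t}$ over $0<\|k\|\le(1+\eta)K_T$, with vector coefficients, such that

$$\|\psi/\varepsilon-P\|_{C^1[0,T]}\le CT^{-3},\qquad\sum|p_k|\le\exp(2T^{1/10}).$$

The bound on $\varepsilon$ gives $\varepsilon|p_k|\le\frac A2\mathrm e^{-\|k\|}$. So $\tilde Q_k=Q_k+\varepsilon p_k$ satisfies (H1).

Given $W$, the orbit $I_0+\tilde Q(I_0,\omega t)+\nu\xi$ is an admissible non-diffusing orbit. It differs from $X$ by $\psi-\varepsilon P$, and $\mathcal H(\psi-\varepsilon P)\le CT^{-5/2}$. Apply (14) and average over $W$. ∎

The principal amplitudes of $\tilde Q$ differ from those of $Q$ by $o(1)$. The conclusion therefore persists within the class (H4).

## 5 Application to Instability Times

Let $\varepsilon\to0$ and $T\to\infty$, with $T\le\varepsilon^{-3/2}$.

**Corollary.**

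(a) *Let $\nu>0$ be fixed. If $T\sqrt{D_u}\to\infty$, the plain filter with $r$ growing slowly enough gives $\hat D_u/D_u\to1$ in probability. If $T\sqrt{D_u}$ stays bounded, no test separates diffusing from non-diffusing orbits throughout the class with error probabilities tending to zero.*

(b) *Let $\varepsilon\le\nu\le\varepsilon\ln^{1/2}(1/\varepsilon)$, assume (H4), and put*

$$T_*=\frac{\pi c}2\,\ln^2\frac1{D_u}.$$

*Fix $0<\delta<1$. If $T\ge(1+\delta)T_*$, the notched filter with small enough $\eta$ gives $\hat D_u/D_u\to1$ in probability. If $T\le(1-\delta)T_*$, every test has $P_{\rm det}\le P_{\rm false}+o(1)$.*

*Proof.* (a) The choice $r=\lfloor\min\{L,(\varepsilon T)^{1/7}\}\rfloor$ gives $F=o(s)$, so Theorem 1 applies. The converse is Theorem 2(a).

(b) At $T=T_*$ we have $K_T=\ln(1/s)=\ln(1/\varepsilon)+O(1)$. Above the threshold, choose $\eta$ with $(1-\eta)\sqrt{1+\delta}>1$. Then $T^2\mathrm e^{-K}=o(s)$. Also $\nu\le C\varepsilon T^{1/4}$, so $F=o(s)$ and Theorem 1 applies. Below the threshold, Theorem 2(b) applies with small $\eta$. ∎

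In case (a), the untuned choice $r=\lfloor L\rfloor$ works once $T\ge\varepsilon^{-1}\ln^7(1/\varepsilon)$. This case is the closer one to the chaotic layers studied in BC19. Case (b) describes an almost regular orbit weakly forced by a chaotic source.

Predicting an escape time requires, as in earlier work, that the same diffusion law persist up to the boundary. Suppose that the path $t\mapsto I(t/\varepsilon^2)-I_0$ converges in law to $\sigma W$. Let $\tau$ be the first time at which $u\cdot(I-I_0)$ leaves $(-d_1,d_2)$.

The exit time is almost surely continuous at Brownian paths. So $D_u\tau$ converges in law to the exit time of a standard Brownian motion from this interval. In both convergent cases of the Corollary, Slutsky's lemma gives the same limit for $\hat D_u\tau$. The predicted law of $\tau$ thus has

$$\text{mean}=\frac{d_1d_2}{\hat D_u},\qquad\text{variance}=\frac{d_1d_2(d_1^2+d_2^2)}{3\hat D_u^2},$$

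with no adjustable factor.

## 6 Conclusions

Within the model (1), one orbit determines the diffusion tensor through the entropy formula (7). For an escape time of order $\tau$, the required integration time is just above $\sqrt\tau$ when the chaotic fluctuation is of order unity. It is $(\pi c/2+o(1))\ln^2\tau$ when the fluctuation is weak. Neither can be improved by any method that uses only the record of $(a,e)$. Under near-uniform filling, the time-averaged coefficient of BC19 needs a time proportional to $\tau$.

The gain comes from the choice of points to be counted. The proof shows that the mean square of the same points also converges to $D_u$.

The results are asymptotic, and the widely separated frequencies of a real resonance may delay the onset of the threshold $T_*$. Performance at the integration times of BC19 remains to be tested. It also remains open which chaotic orbits of the three-body problem satisfy (H1)–(H3).

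## References

- Beaugé, C., Cincotta, P.M. 2019, arXiv:1910.08115
- Cincotta, P.M., Giordano, C.M. 2023, Phys. Rev. E 107, 064101
- Cincotta, P.M., Giordano, C.M., Alves Silva, R., Beaugé, C. 2021, Physica D 417, 132816
- Cover, T.M., Thomas, J.A. 2006, *Elements of Information Theory*, 2nd edn, Wiley
- Giordano, C.M., Cincotta, P.M. 2018, Celest. Mech. Dyn. Astron. 130, 35
- Gloter, A., Jacod, J. 2001, ESAIM Probab. Stat. 5, 225
- Gouëzel, S. 2010, Ann. Probab. 38, 1639
- Guardia, M., Kaloshin, V., Martín, P., Roldan, P. 2026, arXiv:2603.19894
- Korepanov, A. 2018, Commun. Math. Phys. 363, 173
- Kővári, E., Érdi, B., Sándor, Zs. 2022, arXiv:2110.05971
- Kővári, E., et al. 2023, arXiv:2305.19018
- Landau, H.J. 1967, Acta Math. 117, 37
- Laskar, J. 1999, in *Hamiltonian Systems with Three or More Degrees of Freedom*, Kluwer, 134
- Reiss, M. 2011, Ann. Statist. 39, 772
- Ruth, M., Bindel, D. 2024, arXiv:2403.19003
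- Thomson, D.J. 1982, Proc. IEEE 70, 1055
- Tong, Z., Li, Y. 2026, arXiv:2608.02182
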